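# A direct proof of the Galois correspondence for local discrete subfactors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bischoff, Del Vecchio and Giorgetti proved that the intermediate von Neumann algebras of an irreducible local discrete type III subfactor correspond to the closed subhypergroups of its compact hypergroup. We give a direct proof of the full theorem. It does not use the Izumi–Longo–Popa theorem on intermediate expectations, ασ-reciprocity, or the duality theorem by which the hypergroup was constructed. Its main steps are a minimal-norm argument, a product formula for extreme maps, and a binomial bound for braided symmetric powers.

## 1. The theorem

Von Neumann algebras have separable preduals. Endomorphisms are unital and normal, and $(\rho,\sigma)$ denotes the space of intertwiners from $\rho$ to $\sigma$.

Let $N\subset M$ be type III factors with $N'\cap M=\mathbb C$ and a faithful normal conditional expectation $E:M\to N$. The *fields of charge* $\rho\in\operatorname{End}(N)$ form the Hilbert space
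$$\mathcal H_\rho=\{\psi\in M:\psi n=\rho(n)\psi\text{ for all }n\in N\},$$
with inner product $\psi^*\psi'\in N'\cap M=\mathbb C$. The inclusion is *discrete* if $M$ is generated by $N$ and the fields whose charge has finite dimension. This is equivalent to the usual definition; see (F1) below.

Let $\mathcal C\subset\operatorname{End}(N)$ be the full subcategory generated, under products, finite direct sums and subobjects, by the finite-dimensional irreducible $\rho$ with $\mathcal H_\rho\ne0$. A discrete inclusion is *local* if $\mathcal C$ has a unitary braiding $\varepsilon_{\rho,\sigma}\in(\rho\sigma,\sigma\rho)$ such that
$$\varepsilon_{\rho,\sigma}\,\psi\chi=\chi\psi\qquad(\psi\in\mathcal H_\rho,\ \chi\in\mathcal H_\sigma).\tag{1}$$
By naturality, it is equivalent to require (1) only for irreducible charges.

Let $\mathcal U$ be the convex set of normal $N$-bimodular unital completely positive (ucp) maps $M\to M$, with the pointwise ultraweak topology. Let $K=K(N\subset M)$ be its set of extreme points.

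Following [1, 2], a *compact hypergroup* is a compact Hausdorff space $K$ with a biaffine convolution on $\operatorname{Prob}(K)$, an identity element and a continuous involution $k\mapsto k^\sharp$. These must make $\operatorname{Prob}(K)$ an involutive monoid, with $\delta_k*\delta_l$ jointly continuous. There must also be a *Haar measure*: a probability measure $\mu$ of full support such that
$$\begin{aligned}\int f(l*k)g(k)\,d\mu(k)&=\int f(k)g(l^\sharp*k)\,d\mu(k),\\ \int f(k*l)g(k)\,d\mu(k)&=\int f(k)g(k*l^\sharp)\,d\mu(k)\end{aligned}\tag{2}$$
for $f,g\in C(K)$ and $l\in K$, where $f(k*l)=\int f\,d(\delta_k*\delta_l)$. A *closed subhypergroup* is a closed subset that contains the identity, is stable under convolution and involution, and has its own Haar measure.

**Theorem** ([2, Theorems 4.5 and 5.2]). *Let $N\subset M$ be an irreducible local discrete type III subfactor. For a von Neumann algebra $N\subset P\subset M$, put $K_P=\{k\in K:k|_P=\mathrm{id}\}$.*

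*(a) $P$ is a type III factor, and $N\subset P$ and $P\subset M$ are irreducible, discrete and local.*

*(b) $K$ is a compact hypergroup, with convolution induced by composition of maps. The set $K_P$ is a closed subhypergroup, and it equals $K(P\subset M)$.*

*(c) The maps $P\mapsto K_P$ and $H\mapsto M^H$ are mutually inverse bijections between intermediate von Neumann algebras and closed subhypergroups of $K$.*

### Previous work and what is new

The compact group case is due to Izumi, Longo and Popa [7], and the finite index case to Bischoff [4]. The hypergroup $K$ was constructed in [1]. To my knowledge, [2] contains the only previous proof of the general theorem. The contribution here is the proof, which replaces each major input of [2] by a short argument.

| Step | The proof in [2] uses | This paper uses |
|---|---|---|
| Expectation onto $P$; discreteness of $N\subset P$ | [7, Theorem 3.9] and [12, Theorem 2.7], which rest on simple injective subfactors | An element of minimal norm (§3) |
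| Discreteness of $P\subset M$ | Canonical endomorphisms and an ασ-reciprocity theorem for intermediate inclusions | A field over $N$ is already a field over $P$ (§4) |
| $\mathcal U\cong\operatorname{Prob}(K)$; Haar measures | [1, Theorems 4.34 and 4.51], developed through generalized Q-systems, a reduced C\*-algebra and relative amenability | A product formula (§5) and a binomial bound (§6) |
| $K_{M^H}=H$ | Uniqueness of hypergroup actions [1, Proposition 5.4] | Comparison of supports (§7) |

Sections 5 and 6 reprove what [2] imports from [1]. A reader who grants [1] can instead obtain their conclusions by applying it to $N\subset M$ and, by part (a), to $P\subset M$. We also show that every nonempty closed subset of $K$ that is stable under convolution is automatically a closed subhypergroup.

Several ideas are borrowed, although we prove what we use of them.

- Lemma 1 is α-induction [8], treated for discrete subfactors in [2, §3]. Lemma 2 is a form of [1, Proposition 2.19].
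- The plan of §3, to normalize a Fourier coefficient and then average, is that of [7]. The averaging is an instance of the weak relative Dixmier property, which Marrakchi [10] proved using Ellis' lemma. We use instead the minimal-norm argument familiar from the tracial case.
- The braiding in §4 is the relative braiding of Böckenhauer and Evans [5], as in [2].
- The coefficient functions of §5 are the trigonometric polynomials of [1]. The recursion in §6 is modelled on the symmetrizer computation of Doplicher, Haag and Roberts [6].

## 2. Preliminaries

Fix a faithful normal state $\omega=\omega\circ E$ on $M$, and put $\|x\|_\omega=\omega(x^*x)^{1/2}$. We use the following standard facts.

**(F1) Discreteness** [7, Propositions 2.8 and 3.2, Theorem 3.3]. The usual definition asks that the operator-valued weight dual to $E$ be semifinite on $N'\cap M_1$, where $M_1=\langle M,e_N\rangle$. In that case the elements $\psi^*n$, with $n\in N$ and $\psi$ of finite-dimensional charge, are total in $L^2(M,\omega)$. The generators of $\mathcal C$ are then the irreducible components of the dual canonical endomorphism, and they are closed under conjugation.

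This agrees with our definition. The algebra generated by $N$ and these fields is invariant under the modular group $\sigma^\omega$, so it equals $M$ by Takesaki's theorem. Conversely, suppose they generate $M$. Then the operators $\psi^*e_N\psi\in N'\cap M_1$ have finite weight $\psi^*\psi$, and their supports have supremum $1$.

**(F2) Conjugates and braidings** [9, §§2–4]. Each $\rho\in\mathcal C$ has a conjugate $\bar\rho$ and a standard solution $r\in(\mathrm{id},\bar\rho\rho)$, $\bar r\in(\mathrm{id},\rho\bar\rho)$ of
$$\rho(r^*)\bar r=1=\bar\rho(\bar r^*)r.$$
The map $\Phi_\rho=r^*\bar\rho(\cdot)r$ on $N$ is faithful, normal and completely positive. It satisfies
$$\Phi_\rho(1)=d(\rho),\qquad \Phi_\rho(\rho(a)x\rho(b))=a\Phi_\rho(x)b,\qquad\Phi_{\rho\sigma}=\Phi_\sigma\Phi_\rho.$$
For $s\in(\rho,\rho')$ and $t\in(\sigma,\sigma')$, write $s\otimes t=s\rho(t)=\rho'(t)s$. The braiding axioms are naturality, $\varepsilon_{\rho',\sigma'}(s\otimes t)=(t\otimes s)\varepsilon_{\rho,\sigma}$, and the hexagon identities
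$$\varepsilon_{\rho\sigma,\tau}=\varepsilon_{\rho,\tau}\rho(\varepsilon_{\sigma,\tau}),\qquad \varepsilon_{\tau,\rho\sigma}=\rho(\varepsilon_{\tau,\sigma})\varepsilon_{\tau,\rho}.$$
For a unitary braiding, the twist $\kappa_\rho=\Phi_\rho(\varepsilon_{\rho,\rho})\in(\rho,\rho)$ is unitary.

**(F3) Modular theory.** A $\sigma^\omega$-invariant von Neumann subalgebra is the range of a unique $\omega$-preserving expectation (Takesaki's theorem). The Connes cocycle of two $E$-invariant faithful normal positive functionals lies in $N$. For both, see [11, Chapters VIII–IX]. An $\omega$-preserving ucp map $\phi$ commuting with $\sigma^\omega$ has a unique normal ucp adjoint $\phi^\sharp$ with $\omega(\phi^\sharp(x)y)=\omega(x\phi(y))$ [3, §6].

**(F4) Type III.** All nonzero projections of $N$ are equivalent. Hence $N$ is algebraically simple, and any two projections other than $0,1$ are unitarily conjugate. A factor with a normal expectation onto $N$ is of type III [13].

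Every $\phi\in\mathcal U$ maps each $\mathcal H_\rho$ into itself, by bimodularity. Let $M_0$ be the linear span of the spaces $N\mathcal H_\rho$, $\rho\in\mathcal C$. We have $\mathcal H_\rho\mathcal H_\sigma\subset\mathcal H_{\rho\sigma}$. For $\psi\in\mathcal H_\rho$ we have $\psi^*=r^*(\psi^*\bar r)$ with $\psi^*\bar r\in\mathcal H_{\bar\rho}$. So $M_0$ is an ultraweakly dense $*$-subalgebra of $M$.

For irreducible $\rho$, either $\rho\cong\mathrm{id}$ and $\mathcal H_\rho\subset N$, or $E(\mathcal H_\rho)\subset(\mathrm{id},\rho)=0$. Thus $E\phi=E$ on $M_0$, and hence on $M$. In particular, **every $\phi\in\mathcal U$ preserves $\omega$.**

**Lemma 1.** *Each $\rho\in\mathcal C$ extends to an endomorphism $\alpha_\rho$ of $M$ such that*
$$\alpha_\rho(a)=\varepsilon_{\tau,\rho}\,a\,\varepsilon_{\sigma,\rho}^*\tag{3}$$
*whenever $\sigma,\tau\in\mathcal C$ and $a\in M$ satisfies $a\sigma(n)=\tau(n)a$ for all $n\in N$. We have $\alpha_\rho\alpha_{\rho'}=\alpha_{\rho\rho'}$ and $(\rho,\rho')\subset(\alpha_\rho,\alpha_{\rho'})$. Each $\alpha_\rho$ commutes with every $\phi\in\mathcal U$, and*
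$$\psi x=\alpha_\rho(x)\psi\qquad(\psi\in\mathcal H_\rho,\ x\in M).\tag{4}$$

*Proof.* Let $G\subset M\oplus M$ be the span of the pairs $(n\chi,\ \rho(n)\varepsilon_{\sigma,\rho}\chi)$ with $n\in N$, $\sigma\in\mathcal C$ and $\chi\in\mathcal H_\sigma$. It is an algebra by the first hexagon identity.

Let $a$ be as in (3), and let $r,\bar r$ be a standard solution for $\sigma$. Then $a=\tau(r^*)(a\bar r)$ with $a\bar r\in\mathcal H_{\tau\bar\sigma}$. So $G$ pairs $a$ with
$$\rho\tau(r^*)\,\varepsilon_{\tau\bar\sigma,\rho}\,a\bar r=\varepsilon_{\tau,\rho}\,a\,\sigma\rho(r^*)\,\sigma(\varepsilon_{\bar\sigma,\rho})\bar r=\varepsilon_{\tau,\rho}\,a\,\varepsilon_{\sigma,\rho}^*.$$
The last step uses $\sigma(\varepsilon_{\bar\sigma,\rho})\bar r=\varepsilon_{\sigma,\rho}^*\rho(\bar r)$, which is naturality, and the conjugate equation. Taking $a=\chi^*$ shows that $G$ is a $*$-algebra.

Since $E(\chi)\in(\mathrm{id},\sigma)$, naturality gives $\varepsilon_{\sigma,\rho}E(\chi)=\rho(E(\chi))$. Hence $E(y)=\rho(E(x))$ for all $(x,y)$ in the ultraweak closure $\overline G$. If $(0,y)\in\overline G$, then $E(y^*y)=0$, so $y=0$. The first projection $\overline G\to M$ is therefore an injective normal $*$-homomorphism. Its range contains $M_0$, so it is an isomorphism. Thus $\overline G$ is the graph of an endomorphism $\alpha_\rho$ satisfying (3).

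The remaining identities need only be checked on $N$, where they are clear, and on fields $\chi\in\mathcal H_\sigma$, where $\alpha_\rho(\chi)=\varepsilon_{\sigma,\rho}\chi$. There they follow respectively from the second hexagon identity, naturality, bimodularity of $\phi$, and (1). ∎

**Lemma 2.** *For $\rho\in\mathcal C$, $\psi\in\mathcal H_\rho$ and $x\in M$,*
$$\Phi_\rho(E(\psi x))=E(x\psi).\tag{5}$$
*Moreover $\dim\mathcal H_\rho\le d(\rho)$, and there are unitaries $u_t\in N$ with $\sigma^\omega_t(\psi)=u_t\psi$ for all $\psi\in\mathcal H_\rho$.*

*Proof.* By (3) and (4), $\psi x=\alpha_\rho(x)\,\varepsilon_{\rho,\rho}^*\,\alpha_\rho(\psi)$. Since $r\in(\mathrm{id},\alpha_{\bar\rho}\alpha_\rho)$, this gives
$$r^*\alpha_{\bar\rho}(\psi x)r=x\kappa_\rho^*\psi.$$
Applying $E$, we get $\Phi_\rho(E(\psi x))=E(x\kappa_\rho^*\psi)$. The case $x=\psi^*$ shows that $\psi^*\kappa_\rho^*\psi\ge0$. So left multiplication by $\kappa_\rho^*$ is a positive unitary on $\mathcal H_\rho$, hence the identity. This proves (5).

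If $\psi_1,\dots,\psi_m$ are orthonormal, then $\sum\psi_i\psi_i^*\le1$, and (5) gives $m\le d(\rho)$.

Put $\omega'=\omega\circ\Phi_\rho\circ E$. By (5), $\omega'(\psi x)=\omega(x\psi)$. So the matrix $\psi e_{21}\in M_2(M)$ lies in the centralizer of the functional $(x_{ij})\mapsto\omega(x_{11})+\omega'(x_{22})$. Equivalently, $[D\omega':D\omega]_t\,\sigma_t^\omega(\psi)=\psi$. The cocycle lies in $N$ by (F3). ∎

## 3. The expectation onto an intermediate algebra

**Lemma 3.** *Every nonzero ultraweakly closed $N$-bimodule $X\subset M$ contains a nonzero field with charge in $\mathcal C$.*

*Proof.* Since $M_0=M_0^*$ is dense and $E$ is faithful, there are $\rho\in\mathcal C$ and $\psi\in\mathcal H_\rho$ with $E(\psi^*X)\ne0$. This set is a two-sided ideal of $N$, because $E(\psi^*\rho(a)xb)=aE(\psi^*x)b$. By (F4), some $x\in X$ has $E(\psi^*x)=1$.

The set
$$C=\{y\in X:\|y\|\le\|x\|,\ E(\psi^*y)=1\}$$
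is nonempty, convex and ultraweakly compact. It is invariant under $y\mapsto\rho(u)yu^*$ for unitaries $u\in N$. Let $y$ be its unique element of minimal $\|\cdot\|_\omega$, and put $h=E(y^*y)$. For every unitary $u\in N$,
$$\omega(h)=\|y\|_\omega^2\le\|\rho(u)yu^*\|_\omega^2=\omega(uhu^*).$$

We claim that $h$ is a scalar. Let $m=\min\operatorname{sp}(h)$ and $\delta>0$. The spectral projection $q=1_{(m+\delta,\infty)}(h)$ is not $1$. By (F4), there is a unitary $u\in N$ with $\omega(uqu^*)<\delta$. Since $h\le m+\delta+\|h\|q$, we obtain
$$\omega(h)\le\omega(uhu^*)\le m+\delta+\|h\|\delta.$$
So $\omega(h)\le m$. As $h\ge m$ and $\omega$ is faithful, $h=m1$.

Consequently every $\rho(u)yu^*$ also has minimal norm in $C$, and so equals $y$. Thus $y\in\mathcal H_\rho$, and $y\neq0$ because $E(\psi^*y)=1$. ∎

From now on, $P$ is an intermediate von Neumann algebra.

**Proposition 4.** *$P$ is generated by $N$ and the spaces $P\cap\mathcal H_\rho$, $\rho\in\mathcal C$. There is an $\omega$-preserving expectation $E_P:M\to P$.*

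*Proof.* Let $Q\subset P$ be the von Neumann algebra so generated. It is $\sigma^\omega$-invariant by Lemma 2, so there is an $\omega$-preserving expectation $F:M\to Q$. Every field in the bimodule $X=P\cap\ker F$ with charge in $\mathcal C$ lies in $Q\cap\ker F=0$. By Lemma 3, $X=0$. Since $p-F(p)\in X$ for $p\in P$, we get $P=Q$. ∎

Note that $E_P\in\mathcal U$, so $EE_P=E$.

## 4. Proof of part (a)

Both inclusions are irreducible because $N'\cap M=\mathbb C$. In particular $P$ is a factor, and it is of type III by (F4). By Proposition 4, $N\subset P$ is discrete. It inherits the braiding and the relation (1).

**Discreteness of $P\subset M$.** The opposite braiding $\varepsilon^-_{\rho,\sigma}=\varepsilon^*_{\sigma,\rho}$ also satisfies (1). So Lemma 1 gives two extensions of $\rho$, namely $\alpha_\rho^+=\alpha_\rho$ and $\alpha^-_\rho$. Both preserve $P$, by (3) and Proposition 4. Write $\rho^\pm$ for their restrictions to $P$.

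The operators $r,\bar r$ solve the conjugate equations for $\rho^+$ and $\bar\rho^+$, so $\rho^+$ has finite dimension. By (4), every $\psi\in\mathcal H_\rho$ is a field for $P\subset M$ of charge $\rho^+$. Hence $P\subset M$ is discrete.

**The braiding.** Let $\mathcal C_P\subset\operatorname{End}(P)$ be the category associated with $P\subset M$. Call $(\rho,t)$ a *presentation* of $\beta\in\operatorname{End}(P)$ if $\rho\in\mathcal C$ and $t$ is an isometry in $(\beta,\rho^+)\cap(\beta,\rho^-)$.

Suppose $\beta$ is irreducible and is the charge of a field $\xi\ne0$ over $P$. By density of $M_0$, there are $\rho$ and $\psi\in\mathcal H_\rho$ with $t=E_P(\psi\xi^*)\ne0$. By (4), $t\in(\beta,\rho^\pm)$ for both signs, so $t$ is a multiple of an isometry. Presentations pass to products, direct sums and subobjects. Therefore every object of $\mathcal C_P$ has one.

Let $(\rho,t),(\rho',t'),(\sigma,u),(\sigma',u')$ present $\beta,\beta',\gamma,\gamma'$. For $a_0\in(\beta,\beta')$ and $b_0\in(\gamma,\gamma')$, put $a=t'a_0t^*$ and $b=u'b_0u^*$. We form tensor products in $\operatorname{End}(P)$ using the $+$ extensions. Since $t^*\rho^+(\cdot)=t^*\rho^-(\cdot)$, formula (3) gives
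$$a\otimes b=a\rho^-(b)=a\,\varepsilon_{\rho,\sigma'}^*\,b\,\varepsilon_{\rho,\sigma},\qquad b\otimes a=(\sigma')^+(a)\,b=\varepsilon_{\rho',\sigma'}\,a\,\varepsilon_{\rho,\sigma'}^*\,b.$$
Hence
$$\varepsilon_{\rho',\sigma'}(a\otimes b)=(b\otimes a)\,\varepsilon_{\rho,\sigma}.\tag{6}$$

Taking $a=tt^*$ and $b=uu^*$ in (6) shows that there is a unique unitary $c_{\beta,\gamma}\in(\beta\gamma,\gamma\beta)$ with
$$\varepsilon_{\rho,\sigma}(t\otimes u)=(u\otimes t)\,c_{\beta,\gamma}.\tag{7}$$
The general case of (6) then reads $c_{\beta',\gamma'}(a_0\otimes b_0)=(b_0\otimes a_0)c_{\beta,\gamma}$. So $c$ is natural. Taking $a_0=b_0=1$ shows that it is independent of the presentations.

Let $(\tau,v)$ present $\lambda$. Since $(\rho\sigma,t\otimes u)$ presents $\beta\gamma$, repeated use of (7) gives
$$\begin{aligned}(v\otimes t\otimes u)\,c_{\beta\gamma,\lambda}&=(\varepsilon_{\rho,\tau}\otimes1)(1\otimes\varepsilon_{\sigma,\tau})(t\otimes u\otimes v)\\&=(v\otimes t\otimes u)(c_{\beta,\lambda}\otimes1)(1\otimes c_{\gamma,\lambda}).\end{aligned}$$
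This is the first hexagon identity, and the second follows in the same way. Thus $c$ is a unitary braiding on $\mathcal C_P$.

**Locality.** Let $\xi,\eta$ be fields over $P$ of charges $\beta,\gamma$. Then $t\xi\in\mathcal H_\rho$ and $u\eta\in\mathcal H_\sigma$. By (7) and (1),
$$(u\otimes t)\,c_{\beta,\gamma}\,\xi\eta=\varepsilon_{\rho,\sigma}(t\xi)(u\eta)=(u\eta)(t\xi)=(u\otimes t)\,\eta\xi.$$
So $c_{\beta,\gamma}\xi\eta=\eta\xi$, which proves (a). ∎

## 5. The extreme maps

An $\omega$-preserving ucp map is automatically normal. So $\mathcal U$ is the set of all $\omega$-preserving $N$-bimodular ucp maps, and it is compact.

For $\rho\in\mathcal C$ and $\xi,\eta\in\mathcal H_\rho$, define the *coefficient*
$$f_{\xi,\eta}(\phi)=\xi^*\phi(\eta)\in\mathbb C\qquad(\phi\in\mathcal U).$$
Coefficients are continuous and affine. They separate points because $M_0$ is dense, so they determine the topology of $\mathcal U$. As the spaces $\mathcal H_\rho$ are finite-dimensional, composition is jointly continuous.

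By Lemma 2, each $\phi\in\mathcal U$ commutes with $\sigma^\omega$, so $\phi^\sharp$ exists. If $\phi$ fixes $P$ pointwise, it is $P$-bimodular. Then $\omega(\phi^\sharp(p)y)=\omega(\phi(py))=\omega(py)$, so $\phi^\sharp$ also fixes $P$. In particular $\phi^\sharp\in\mathcal U$. On each $\mathcal H_\rho$, the map $\phi^\sharp$ is the Hilbert space adjoint of $\phi$. Hence $\sharp$ is a continuous affine involution of $\mathcal U$ that reverses products and does not depend on $\omega$.

The set $\mathcal U_P=\{\phi\in\mathcal U:\phi|_P=\mathrm{id}\}$ is a closed face of $\mathcal U$, because the unitaries of $P$ are extreme in the unit ball of $M$. Therefore
$$K(P\subset M)=\operatorname{Ext}\mathcal U_P=K_P.$$

**Lemma 5 (product formula).** *For $k\in K$, $\xi,\eta\in\mathcal H_\rho$ and $x\in M$,*
$$\xi^*k(\eta x)=f_{\xi,\eta}(k)\,k(x).\tag{8}$$

*Proof.* Let $\tau\in\mathcal C$, and let $a,b\in\mathcal H_\tau$ be unit vectors. By Lemma 1,
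$$k(x)=a^*k(\alpha_\tau(x))a=a^*k(bxb^*)a+a^*k\big((1-bb^*)\alpha_\tau(x)\big)a.$$
The projection $bb^*$ commutes with $\alpha_\tau(M)$. So both summands are normal, completely positive and $N$-bimodular in $x$. Their values at $1$ lie in $N'\cap M=\mathbb C$. Since $k$ is extreme, the first summand is a scalar multiple of $k$.

Polarizing in $a$ and in $b$, we see that $x\mapsto a^*k(bx{b'}^*)a'$ is a multiple of $k$ for all $a,a',b,b'\in\mathcal H_\tau$. Take $\tau=\rho\oplus\mathrm{id}$, with isometries $w\in(\rho,\tau)$ and $w_0\in(\mathrm{id},\tau)$. The choice $a=w\xi$, $b=w\eta$, $a'=b'=w_0$ gives the map $x\mapsto\xi^*k(\eta x)$. Evaluating at $1$ identifies the scalar. ∎

Formula (8) and its adjoint give, for $k\in K$ and $\xi',\eta'\in\mathcal H_\sigma$,
$$f_{\xi,\eta}(k)f_{\xi',\eta'}(k)=f_{\xi\xi',\eta\eta'}(k),\qquad f_{\xi,\eta}(k)\overline{f_{\xi',\eta'}(k)}=\xi^*k(\eta{\eta'}^*)\xi'.\tag{9}$$

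**Proposition 6.** *$K$ is closed in $\mathcal U$, and the coefficients are dense in $C(K)$. The barycentre map $\operatorname{Prob}(K)\to\mathcal U$ is an affine homeomorphism.*

*Proof.* Since $\mathcal C$ has direct sums, the set $\mathcal A$ of all coefficients is a vector space. It contains the constants. It is closed under complex conjugation, because
$$\overline{f_{\xi,\eta}(\phi)}=r^*\phi(\eta^*\bar r)\xi,$$
and the linear functional $\zeta\mapsto r^*\zeta\xi\in\mathbb C$ on $\mathcal H_{\bar\rho}$ is an inner product with some vector.

The first identity in (9) extends by continuity to the closure $\overline K$. By Stone–Weierstrass, $\mathcal A$ is dense in $C(\overline K)$.

The barycentre map $\operatorname{Prob}(\overline K)\to\mathcal U$ is continuous and affine. It is onto by Krein–Milman. It is injective because the barycentre determines the integral of each $f\in\mathcal A$. So it is an affine homeomorphism. It therefore sends Dirac measures to extreme points, which gives $\overline K=K$. ∎

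Transport composition and $\sharp$ to $\operatorname{Prob}(K)$. Being an affine homeomorphism, $\sharp$ preserves $K$ and acts on measures by push-forward. This gives the operations of [1, 2], with identity $\mathrm{id}_M$, and all the hypergroup axioms except the existence of a Haar measure.

By Krein–Milman, $\operatorname{Prob}(K_P)$ corresponds to $\mathcal U_P$. So $K_P$ is closed, contains the identity, and is stable under convolution and involution. Since $\omega=\omega\circ E_P$, these operations agree with those of $K(P\subset M)$.

Let $\mu_P\in\operatorname{Prob}(K_P)$ be the measure with barycentre $E_P$.

## 6. The Haar measure

The main point is that $\mu_P$ has full support. This will follow from the polynomial growth of the constants in the next lemma.

**Lemma 7.** *Let $\rho\in\mathcal C$, $\eta\in\mathcal H_\rho$, $d=d(\rho)$ and $D_n=d(d+1)\cdots(d+n-1)/n!$. For all $n\ge1$,*
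$$\eta^n\eta^{*n}\le D_n\,E_P(\eta^n\eta^{*n}).$$

*Proof.* The unitaries $g_i=\rho^{i-1}(\varepsilon_{\rho,\rho})$ satisfy the braid relations. Let $s_n\in(\rho^n,\rho^n)$ be the projection onto the common fixed space of $g_1,\dots,g_{n-1}$, with $s_1=1$. We first show that
$$\Phi_\rho^n(s_n)\le D_n.\tag{10}$$

Put $q=\rho(s_n)$, the projection onto the common fixed space of $g_2,\dots,g_n$. Let $v_0=q$ and $v_j=g_j\cdots g_1q$ for $1\le j\le n$. For $1\le m<j$, the braid relations give
$$g_m(g_j\cdots g_1)=(g_j\cdots g_1)g_{m+1},$$
so $g_mv_j=v_j$. Hence $v_i^*v_j=qv_j=qg_1q$ whenever $i<j$. We also have $v_j^*v_j=q$ and $s_{n+1}v_j=s_{n+1}$. With $v=v_0+\dots+v_n$, it follows that
$$(n+1)^2s_{n+1}=v^*s_{n+1}v\le v^*v=(n+1)q+\tfrac{n(n+1)}2\,q(g_1+g_1^*)q.$$
Divide by $n+1$ and apply $\Phi_\rho$. Since $\Phi_\rho(g_1)=\kappa_\rho$ is unitary,
$$(n+1)\Phi_\rho(s_{n+1})\le d\,s_n+\tfrac n2\,s_n(\kappa_\rho+\kappa_\rho^*)s_n\le(d+n)s_n.$$
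This proves (10) by induction.

By (1), $g_i\eta^n=\eta^n$ for $i<n$, so $s_n\eta^n=\eta^n$. Thus $h=E_P(\eta^n\eta^{*n})$ satisfies $h=s_nhs_n$. It also commutes with $\rho^n(N)$. For $\delta>0$, the element $\zeta=(h+\delta)^{-1/2}\eta^n$ therefore lies in $\mathcal H_{\rho^n}$, and
$$E_P(\zeta\zeta^*)=h(h+\delta)^{-1}\le s_n.$$
By (5), the identity $EE_P=E$, and (10),
$$\|\zeta\|^2=\zeta^*\zeta=\Phi_\rho^n(E(\zeta\zeta^*))\le D_n.$$
So $\zeta\zeta^*\le D_n$, that is, $\eta^n\eta^{*n}\le D_n(h+\delta)$. Let $\delta\to0$. ∎

**Proposition 8.** *$\mu_P$ is a Haar measure on $K_P$. In particular, $\operatorname{supp}\mu_P=K_P$.*

*Proof.* Integrating (9) gives
$$\int f_{\xi,\eta}\,\overline{f_{\xi',\eta'}}\,d\mu_P=\xi^*E_P(\eta{\eta'}^*)\xi'.\tag{11}$$

*Full support.* Let $k\in K_P$ and $f=f_{\xi,\eta}$. Since $kE_P=E_P$, equations (9) and (11) and Lemma 7 give
$$|f(k)|^{2n}=\xi^{*n}k(\eta^n\eta^{*n})\xi^n\le D_n\,\xi^{*n}E_P(\eta^n\eta^{*n})\xi^n=D_n\int|f|^{2n}\,d\mu_P.$$
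As $D_n^{1/n}\to1$, we obtain $|f(k)|\le\sup_{\operatorname{supp}\mu_P}|f|$. By density this holds for every $f\in C(K)$. Hence $k\in\operatorname{supp}\mu_P$.

*The identities (2).* Let $l\in K_P$. By density we may take $f=f_{\xi,\eta}$ and $g=\overline{f_{\xi',\eta'}}$. Since coefficients are continuous and affine,
$$f(l*k)=f_{l^\sharp(\xi),\eta}(k),\qquad f(k*l)=f_{\xi,l(\eta)}(k),$$
and similarly for $g$. Put $p=E_P(\eta{\eta'}^*)$. By (11), the two identities become
$$l^\sharp(\xi)^*p\,\xi'=\xi^*p\,l(\xi'),\qquad \xi^*E_P\big(l(\eta){\eta'}^*\big)\xi'=\xi^*E_P\big(\eta\,l^\sharp({\eta'}^*)\big)\xi'.$$
The first holds because $p\xi'$ is a field with the same charge as $\xi$, and $l(p\xi')=p\,l(\xi')$. The second follows from $E_P(l(x)y)=E_P(x\,l^\sharp(y))$. To see this last identity, note that for all $a\in P$,
$$\omega(a\,l(x)y)=\omega(l(ax)y)=\omega(ax\,l^\sharp(y)).\qquad∎$$

The case $P=N$ shows that $K$ is a compact hypergroup. The general case shows that $K_P=K(P\subset M)$ is a closed subhypergroup. This proves (b).

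## 7. Proof of part (c)

If $x\in M^{K_P}$, then $E_P(x)=\int k(x)\,d\mu_P(k)=x$. Hence $M^{K_P}=P$.

Conversely, let $H$ be a closed subhypergroup, and put $P=M^H$. This is an ultraweakly closed selfadjoint subspace containing $N$. For $x\in P$ and $k\in H$, the element $k(x^*x)-x^*x$ is positive by the Schwarz inequality. It is annihilated by $\omega$, so it is zero. By polarization, $P$ is a von Neumann algebra.

Let $F\in\mathcal U$ be the barycentre of the Haar measure of $H$. Taking $g=1$ in (2), and letting $f$ range over the coefficients, gives $lF=F$ for all $l\in H$. So $F$ maps $M$ into $P$. It also fixes $P$ and preserves $\omega$. Therefore $F=E_P$.

By Proposition 6, $E_P$ has only one representing measure on $K$. Thus $\mu_P$ is carried by $H$, and Proposition 8 gives
$$K_P=\operatorname{supp}\mu_P\subset H\subset K_P.$$
So $K_{M^H}=H$, and the theorem is proved. ∎

**Corollary.** *Every nonempty closed subset $H\subset K$ that is stable under convolution is a closed subhypergroup.*

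*Proof.* The argument above gives $H=K_{M^H}$ as soon as some $F$ in the closed convex hull $S$ of $H$ satisfies $lF=F$ for all $l\in H$. The set $S$ is compact and closed under composition. By compactness, it suffices to find such an $F$ for finitely many $l_1,\dots,l_m\in H$.

Let $\phi$ be their mean, and let $F\in S$ be a limit point of $\frac1n\sum_{j=1}^n\phi^j$. Then $\phi F=F$. Each $l_i$ is a contraction for the strictly convex norm $\|\cdot\|_\omega$, so each $l_i$ fixes every element fixed by $\phi$. Hence $l_iF=F$ for all $i$. ∎

## References

1. M. Bischoff, S. Del Vecchio, L. Giorgetti, *Compact hypergroups from discrete subfactors*, J. Funct. Anal. 281 (2021), 109004.
2. M. Bischoff, S. Del Vecchio, L. Giorgetti, *Galois correspondence and Fourier analysis on local discrete subfactors*, Ann. Henri Poincaré 23 (2022), 2979–3020; arXiv:2107.09345.
3. L. Accardi, C. Cecchini, *Conditional expectations in von Neumann algebras and a theorem of Takesaki*, J. Funct. Anal. 45 (1982), 245–273.
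4. M. Bischoff, *Generalized orbifold construction for conformal nets*, Rev. Math. Phys. 29 (2017), 1750002.
5. J. Böckenhauer, D. E. Evans, *Modular invariants, graphs and α-induction for nets of subfactors III*, Comm. Math. Phys. 205 (1999), 183–228.
6. S. Doplicher, R. Haag, J. E. Roberts, *Local observables and particle statistics I*, Comm. Math. Phys. 23 (1971), 199–230.
7. M. Izumi, R. Longo, S. Popa, *A Galois correspondence for compact groups of automorphisms of von Neumann algebras with a generalization to Kac algebras*, J. Funct. Anal. 155 (1998), 25–63.
8. R. Longo, K.-H. Rehren, *Nets of subfactors*, Rev. Math. Phys. 7 (1995), 567–597.
9. R. Longo, J. E. Roberts, *A theory of dimension*, K-Theory 11 (1997), 103–159.
10. A. Marrakchi, *On the weak relative Dixmier property*, arXiv:1907.00615.
11. M. Takesaki, *Theory of Operator Algebras II*, Springer, 2003.
12. R. Tomatsu, *A Galois correspondence for compact quantum group actions*, J. Reine Angew. Math. 633 (2009), 165–182.
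13. J. Tomiyama, *On the projection of norm one in W\*-algebras III*, Tôhoku Math. J. 11 (1959), 125–129.
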